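\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath}
\usepackage[english]{babel}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\eop}{\hspace*{\fill}$\boxtimes$\par\medskip}
\newenvironment{proof}{\textsc{Proof. }}{\eop}

\begin{document}

\title{Rational approximations to a family of cubic irrationals\\
via angle trisection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of Badziahin's effective lower bound
for $\|q\xi\|$, where $\xi$ is the largest root of
$3x^3-3tx^2-3ax+at$. We express $\xi$ through one third of a small
angle and read off its rational approximations from a single family of
trigonometric sums. No continued fraction is needed. The resulting
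bound has a smaller exponent, has no logarithmic factor and holds for
all $q\ge1$. Independently of this, we derive all six of Badziahin's
continued fractions of cubic Laurent series from one identity of Gauss.
\end{abstract}

{\footnotesize {\em Keywords}: cubic irrationals, effective
irrationality measures, hypergeometric method, continued fractions

Math Subject Classification 2020: 11J68, 11J70, 11J82}

\section{Introduction}

Write $\|x\|$ for the distance between a real number $x$ and $\ZZ$. If
$\xi$ is a real cubic irrational, Liouville's argument gives
$\|q\xi\|>cq^{-2}$ for all integers $q\ge1$, with an explicit $c>0$.
Roth~\cite{roth} replaced the exponent $2$ by any number greater than
$1$, but his proof gives no way of finding $c$.

The strongest explicit bounds are known only for special $\xi$, and
come from Pad\'e approximants to the cube root. These were used by
Thue~\cite{thue} and recognised as hypergeometric polynomials by
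Siegel~\cite{siegel}. Baker~\cite{baker} applied them to $\sqrt[3]2$,
and Chudnovsky~\cite{chud} sharpened the arithmetic part of the method.
A root of a cubic is a M\"obius image of a cube root over a field of
degree at most two, so the method reaches other cubic irrationals too.
We refer to Wakabayashi~\cite{wak} and, for a general theorem of this
kind, to Voutier~\cite{vout}.

Badziahin~\cite{bad,badpub} took a different route. He found closed
continued fraction expansions for six families of cubic Laurent series,
and from one of them he obtained the following result, which is
Theorem~1 of~\cite{bad}. Throughout the paper,
$$
f(x):=3x^3-3tx^2-3ax+at,\qquad N:=t^2+a.
$$

\begin{theorem}[Badziahin]\label{th1}
Let $\xi$ be the root of $f$ that exceeds $t/2$, where the positive
integers $a,t$ satisfy $t^2\ge9a$. Put
$\sigma:=\sum_{p\ge5}\frac{\log p}{p(p-1)}$, the sum being over primes,
and
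$$
c_1:=\frac{e^{-\sigma}}{\sqrt3\,e},\qquad
c_2:=\frac{144N^3}{c_1^2e^2},\qquad
c_3:=\frac{c_1^2e^2t^4(t^2+2a)^2}{9a^6N},
$$
$$
\tau_1:=\frac{4(3t^2+a)}{\sqrt\pi},\qquad
\tau_2:=\frac{105\sqrt3\,e^2a^4}{2\sqrt\pi\,t(t^2+2a)(3t^2+a)}.
$$
If $c_3>e$ and $\mu:=\log c_2/\log c_3$, then every integer
$q\ge c_3/(2\tau_2)$ satisfies
\begin{equation}\label{eq_th1}
\|q\xi\|>\frac{(\log c_3)^{1/2}}{6\tau_1c_2^2}\,
(2\tau_2q)^{-\mu}\,\big(\log(2\tau_2q)\big)^{-\mu-1/2}.
\end{equation}
\end{theorem}

The proof in~\cite{bad} has four stages. The continued fraction is
established by following a Riccati equation from one partial quotient
to the next. Its specialisation is shown to converge to the right root.
The convergents and their errors are estimated. Finally, congruences
for products of matrices reveal a large common divisor of the
numerators and denominators. The sequel~\cite{bad2} treats
$x^3-tx^2-a$ along the same lines.

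Our purpose is to give a proof that needs none of these stages. It
yields the following statement, from which Theorem~\ref{th1} follows by
comparing constants.

\begin{theorem}\label{th2}
Let $a,t$ be positive integers with $t^2\ge9a$, and let $\xi>t/2$ be a
root of $f$. Put
$$
Q:=432N^3,\qquad E:=\frac{N^3}{28a^6},\qquad \tau:=\frac{3a^4}{tN^2}.
$$
If $E>1$ and $\lambda:=\log Q/\log E$, then every integer $q\ge1$
satisfies
\begin{equation}\label{eq_th2}
\|q\xi\|>\frac{a^6}{1512\,N^7}\,\max\{1,2\tau q\}^{-\lambda}.
\end{equation}
\end{theorem}

Here $\lambda<2$ exactly when $N^3>432\cdot28^2a^{12}$. So Liouville's
exponent is improved for $t\ge8.35a^2$, while the range given
in~\cite{bad} is $t>10.34a^2$.

The main observation is that $\xi$ is a M\"obius image, with integer
coefficients, of $\tan(\phi/3)/\tan\phi$, where $\sin^2\phi=(a/N)^3$.
This brings $\xi$ within reach of the classical approximants of Thue
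and Siegel. We write their remainders as sums of sines, and then one
differentiation bounds them from both sides. The lower bound replaces
the usual non-vanishing determinant, as it does in Nesterenko's linear
independence criterion~\cite{nest}. The approximants and the bound on
their denominators are not new, and we do not claim that the exponent
$\lambda$ is beyond the general methods of~\cite{chud,vout}. However, we
use no result of those papers. The whole proof is in
Sections~\ref{sec2} and~\ref{sec3}.

The six expansions play no role in this proof, but they too have a
short derivation. We write a continued fraction as
$$
a_0+\cfrac{\beta_1}{a_1+\cfrac{\beta_2}{a_2+\cdots}}
$$
and describe it by $a_0$ and a block of columns
$\left[\begin{smallmatrix}\beta_i\\a_i\end{smallmatrix}\right]$, which is
to be repeated for $k=0,1,2,\ldots$ The numbering is that
of~\cite{bad}.

\begin{theorem}[Badziahin]\label{th3}
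Let $t$ be an indeterminate and $a\in\QQ\setminus\{0\}$. For each
equation below, the solution $x\in\QQ((t^{-1}))$ of positive degree has
the indicated continued fraction. In No.~1--5 we have $a_0=t$, and in
No.~6 we have $a_0=-t$.

{\bf 1, 2.} $3x^3-3tx^2-9x+t=0$ and $3x^3-3tx^2+9x-t=0$, respectively:
$$
\begin{bmatrix}(3k+2)(3k+4)\\(2k+3)t\end{bmatrix}
\quad\mbox{and}\quad
\begin{bmatrix}(3k+2)(3k+4)\\(-1)^{k+1}(2k+3)t\end{bmatrix}.
$$

{\bf 3, 4.} $x^3-tx^2-at^{2-d}=0$ with $d=1$ and $d=2$, respectively:
{\scriptsize
$$
\begin{bmatrix}
3(12k+1)(3k+1)a&3(12k+5)(3k+2)a&3(12k+7)(6k+5)a&3(12k+11)(6k+7)a\\
(8k+3)t^d&(8k+5)t&2(8k+7)t^d&(8k+9)t
\end{bmatrix}.
$$}

{\bf 5.} $f(x)=0$:
$$
\begin{bmatrix}
2(3k+1)a&(6k+1)a&2(3k+2)a^2&(6k+5)a^2\\
3(4k+1)t&t&3(4k+3)t(t^2+2a)&t
\end{bmatrix}.
$$

{\bf 6.} $x^3+(t-2)(x^2-2x+2)=0$:
{\footnotesize
$$
\begin{bmatrix}
2(6k+1)(3k+1)&6(4k+1)(3k+2)&3(4k+5)(6k+5)\\
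(-1)^k((4k+1)t+2k)&(-1)^{k+1}(4k+3)(t^2+3t-1)&(-1)^k((4k+5)t+2k+3)
\end{bmatrix}.
$$}
\end{theorem}

In Section~\ref{sec4} we obtain No.~1 and~2 from the classical
continued fraction of the binomial series. We obtain No.~3--6 from the
case of Gauss's continued fraction that Tamm~\cite{tamm} used for the
generating function of ternary trees; see also Gessel and
Xin~\cite{gx}. The preprint~\cite{bad} contains two further
applications of the expansions, which we do not discuss. One of them
concerns continued fractions of arbitrary real cubic irrationals, and
a short treatment of that question was given by Cohen~\cite{cohen}.

\section{Trigonometric sums}\label{sec2}

For integers $0\le j\le n$ put
$$
b_{n,j}:=\binom{n+\frac13}{j}\binom{n-\frac13}{n-j},\qquad
S_n(\phi):=(-1)^n\sum_{j=0}^n b_{n,j}
\sin\Big(\big(n-2j+\tfrac13\big)\phi\Big).
$$
The numbers $b_{n,j}$ are the coefficients of the Pad\'e polynomials of
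the cube root. The following facts about them are standard.

\begin{lemma}\label{lem1}
If $n=2k+1$, then the numbers $3\cdot27^k\,b_{n,j}$, $0\le j\le n$, are
positive integers whose sum is at most $6\cdot432^k$.
\end{lemma}

\begin{proof}
Positivity is clear. For $m\in\ZZ$ and a prime $p\ne3$, the number
$m/3$ is a $p$-adic limit of integers, so $\binom{m/3}{j}$ is
$p$-integral. The denominator of $\binom{m/3}{j}$ divides $3^jj!$, in
which the exponent of $3$ is at most $3j/2$. Hence the denominator of
$b_{n,j}$ divides $3^{\lfloor3n/2\rfloor}=3\cdot27^k$. By Vandermonde's
identity, $\sum_jb_{n,j}=\binom{2n}{n}\le2^{2n-1}=2\cdot16^k$.
\end{proof}

The next lemma contains all the analysis that we need. Put
$$
\gamma_n:=\prod_{m=1}^n\frac{m-\frac1{9m}}{m+\frac12},
$$
and note that each factor lies between $\frac12$ and $1$.

\begin{lemma}\label{lem2}
Let $0\le\phi\le\pi$ and $s=2\sin(\phi/2)$. Then for all $n\ge0$,
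\begin{equation}\label{eq_two}
\tfrac13\gamma_ns^{2n+1}\le S_n(\phi)\le\tfrac12\gamma_ns^{2n+1}.
\end{equation}
\end{lemma}

\begin{proof}
We first show that for $n\ge1$,
\begin{equation}\label{eq_der}
S_n'(\phi)=\Big(n-\frac1{9n}\Big)\cdot2\sin\phi\;S_{n-1}(\phi).
\end{equation}
Put $\omega_j:=n-2j+\frac13$ and $b_{n-1,-1}=b_{n-1,n}:=0$. Since
$2\sin\phi\,\sin((\omega_j-1)\phi)
=\cos(\omega_{j+1}\phi)-\cos(\omega_j\phi)$, we have
$$
2\sin\phi\;S_{n-1}(\phi)
=(-1)^n\sum_{j=0}^n(b_{n-1,j}-b_{n-1,j-1})\cos(\omega_j\phi).
$$
The rules $\binom{x-1}{j}=\frac{x-j}{x}\binom xj$ and
$\binom{x-1}{j-1}=\frac jx\binom xj$ give
$$
b_{n-1,j}-b_{n-1,j-1}
=\frac{(n-j)(n-j+\frac13)-j(j-\frac13)}{n^2-\frac19}\,b_{n,j}
=\frac{n\,\omega_j}{n^2-\frac19}\,b_{n,j},
$$
and~\eqref{eq_der} follows.

For $n=0$, the bounds~\eqref{eq_two} read
$\frac23\sin\frac\phi2\le\sin\frac\phi3\le\sin\frac\phi2$. They hold
because the sine is concave and increasing on $[0,\pi/2]$. Now
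$S_n(0)=0$ and $\sin\phi\,d\phi=s\,ds$, so by~\eqref{eq_der} we have
$S_n=(n-\frac1{9n})\int_0^s2u\,S_{n-1}\,du$ when the sums are regarded
as functions of $s$. This operation preserves inequalities and takes
$\gamma_{n-1}s^{2n-1}$ to $\gamma_ns^{2n+1}$. The lemma follows by
induction.
\end{proof}

\section{Application to the root of $3x^3-3tx^2-3ax+at$}\label{sec3}

In this section $a$ and $t$ are positive integers with $t^2\ge9a$. In
particular, $t\ge3$ and $N\ge10a$. As $f(0)>0>f(t/2)$, two roots of $f$
are smaller than $t/2$ and exactly one root $\xi$ is larger. Define $z$,
$\phi\in(0,\pi/2)$ and $\rho$ by
$$
z:=\frac{a^3}{N^3}\le10^{-3},\qquad \sin^2\phi=z,\qquad
\rho:=\frac{\tan(\phi/3)}{\tan\phi}.
$$

\begin{lemma}\label{lem3}
We have
\begin{equation}\label{eq_rho}
1-3\rho=z(1-\rho)^3\qquad\mbox{and}\qquad \xi=\frac{tN}{t^2+a\rho}.
\end{equation}
Moreover, $0<\rho<\frac13$ and $t<\xi<N/t$.
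\end{lemma}

\begin{proof}
The triple angle formula for the tangent gives
$1-3\rho=(3\rho^2-\rho^3)\tan^2\phi$. Add $(1-3\rho)\tan^2\phi$ to both
sides and multiply by $\cos^2\phi$ to get the first identity. Clearly
$0<\rho<1$, so this identity forces $\rho<\frac13$.

The number $x:=tN/(t^2+a\rho)$ lies between $t$ and $N/t$, and
$$
a(1-3\rho)=3t^2+a-\frac{3tN}{x},\qquad \frac aN(1-\rho)=1-\frac tx.
$$
Hence the first identity, multiplied by $ax^3$, becomes
$$
0=(3t^2+a)x^3-3tNx^2-a(x-t)^3=t^2f(x).
$$
Therefore $x=\xi$.
\end{proof}

We now turn the sums $S_{2k+1}(\phi)$ into linear forms in $1$ and
$\xi$. Let $Q$, $E$ and $\tau$ be as in Theorem~\ref{th2}.

\begin{lemma}\label{lem4}
Suppose that $E>1$. There are integers $p_k,q_k$, $k\ge0$, such that,
with $r_k:=q_k\xi-p_k$,
$$
r_0>\frac{a^4}{N^3},\qquad r_{k+1}>\frac{4a^6}{N^3}\,r_k,\qquad
r_k<\tau E^{-k},\qquad |q_k|<7NQ^k.
$$
\end{lemma}

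\begin{proof}
Let $n=2k+1$, $D_k:=3(27N^3)^k$ and
$$
U_k:=D_k\sum_{j=0}^nb_{n,j}\frac{\sin((n-2j)\phi)}{\sin\phi},\qquad
V_k:=D_k\sum_{j=0}^nb_{n,j}\frac{\cos((n-2j)\phi)}{\cos\phi}.
$$
For odd $m$, both $\sin(m\phi)/\sin\phi$ and $\cos(m\phi)/\cos\phi$
satisfy the recurrence $h_{m+2}+h_{m-2}=(2-4z)h_m$, with
$h_1,h_{-1}\in\{1,-1\}$. So for $|m|\le n$ they are polynomials in
$z=a^3/N^3$ with integer coefficients and of degree at most $k$. By
Lemma~\ref{lem1}, $U_k$ and $V_k$ are integers and
$|V_k|\le6Q^k/\cos\phi$. Put
$$
p_k:=tNV_k,\qquad q_k:=t^2V_k-aU_k.
$$
By~\eqref{eq_rho}, $tN-t^2\xi=a\rho\xi$. Together with the addition
formula for the sine, this gives
\begin{equation}\label{eq_r}
r_k=-a\xi\,(U_k+\rho V_k)
=\frac{a\xi}{\sin\phi\,\cos(\phi/3)}\,D_k\,S_{2k+1}(\phi).
\end{equation}
Since $U_0=-2$ and $V_0=6$, we have
$r_0=2a\xi(1-3\rho)=2a\xi z(1-\rho)^3$. The bounds $0<\rho<\frac13$ and
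$3<\xi<N/t$ then show that $a^4/N^3<r_0<\frac23\tau$.

Next, $s=2\sin(\phi/2)$ satisfies $s^2=z/\cos^2(\phi/2)$, so
$z\le s^2\le z/(1-z)$. As $z\le10^{-3}$, the number $\delta:=27N^3s^4$
lies between $27a^6/N^3$ and $28a^6/N^3=E^{-1}$. By~\eqref{eq_r} and
Lemma~\ref{lem2},
$$
\frac{r_{k+1}}{r_k}\ge\frac23\cdot\frac{\gamma_{2k+3}}{\gamma_{2k+1}}\,
\delta\ge\frac\delta6>\frac{4a^6}{N^3},\qquad
\frac{r_k}{r_0}\le\frac32\cdot\frac{\gamma_{2k+1}}{\gamma_1}\,\delta^k
\le\frac32E^{-k}.
$$
This proves the first three inequalities. Finally, $E>1$ implies
$a^2<N$, so $r_k<\tau<1$. Since $\xi>t$, we get
$|q_k|\le(|p_k|+r_k)/\xi<6NQ^k/\cos\phi+1<7NQ^k$.
\end{proof}

{\bf Proof of Theorem~\ref{th2}.} The numbers $r_k$ are positive and
tend to zero. Given $q\ge1$, take the least $k\ge0$ with
$qr_k\le\frac12$. Since $q_kq\xi-qr_k$ is an integer,
$$
7NQ^k\,\|q\xi\|\ge\|q_kq\xi\|=qr_k.
$$
If $k=0$, this gives $\|q\xi\|>a^4/(7N^4)$, which is stronger
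than~\eqref{eq_th2}. If $k\ge1$, then
$\frac12<qr_{k-1}<\tau qE^{1-k}$. Hence
$$
qr_k>\frac{2a^6}{N^3}\qquad\mbox{and}\qquad
Q^{k-1}=(E^{k-1})^\lambda<(2\tau q)^\lambda.
$$
Therefore
$$
\|q\xi\|>\frac{2a^6}{7N^4Q}\,(2\tau q)^{-\lambda}
=\frac{a^6}{1512\,N^7}\,(2\tau q)^{-\lambda}.
$$
\eop

{\bf Proof of Theorem~\ref{th1}.} We have $(c_1e)^{-2}=3e^{2\sigma}$,
and the term $p=5$ of $\sigma$ already gives $27e^{2\sigma}>28$. As
$t^2(t^2+2a)=N^2-a^2$, it follows that
$$
c_2=432e^{2\sigma}N^3>Q,\qquad
e<c_3=\frac{(N^2-a^2)^2}{27e^{2\sigma}a^6N}<E.
$$
So Theorem~\ref{th2} applies, and $\mu>\lambda$. We also have
$\tau_1>N$. Further, $\tau_2>\tau$, because $(t^2+2a)(3t^2+a)<6N^2$ and
$105\sqrt3e^2/(2\sqrt\pi)>18$.

Put $X:=2\tau_2q$. By assumption $\log X\ge\log c_3>1$, so the right
hand side of~\eqref{eq_th1} is at most
$$
\frac{X^{-\mu}}{6\tau_1c_2^2}<\frac{X^{-\lambda}}{6\cdot432^2N^7}.
$$
Since $X>\max\{1,2\tau q\}$, this is smaller than the right hand side
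of~\eqref{eq_th2}. \eop

\section{Recovering the continued fractions}\label{sec4}

In this section $t$ is an indeterminate and we prove Theorem~\ref{th3}.
The Newton polygon shows that each of the six equations has only one
solution of positive degree. It is enough to exhibit series
$x_0,x_1,\ldots$ of positive degree such that $x_0$ solves the equation
and
\begin{equation}\label{eq_tail}
x_j=a_j+\frac{\beta_{j+1}}{x_{j+1}},\qquad j\ge0.
\end{equation}
Indeed, $a_j$ is then the polynomial part of $x_j$, so
that~\eqref{eq_tail} is the continued fraction algorithm for $x_0$.

\subsection{Gauss's identity}

Let $F(A,B,C):=\sum_{n\ge0}\frac{(A)_n(B)_n}{(C)_n\,n!}z^n$, where $z$
is now a variable. Gauss's contiguous relation
$$
F(A,B,C)=F(B+1,A,C+1)-\frac{A(C-B)}{C(C+1)}\,z\,F(A+1,B+1,C+2)
$$
is checked by comparing coefficients. For the power series
$G(A,B,C):=6C\,F(A,B,C)/F(B+1,A,C+1)$ it says that
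\begin{equation}\label{eq_gauss}
G(A,B,C)=6C-\frac{36A(C-B)z}{G(B+1,A,C+1)}.
\end{equation}
The following lemma is a rescaled form of the expansion
in~\cite{tamm,gx}.

\begin{lemma}\label{lem5}
Let $P,R\in\QQ[t]$ be non-constant and $c\in\QQ\setminus\{0\}$. There
are series $w_j\in\QQ((t^{-1}))$ with $\deg w_{2k}=\deg P$ and
$\deg w_{2k+1}=\deg R$ such that $w_0^3-Pw_0^2=2cP^2/(3R)$ and
\begin{align}
w_{2k}&=(4k+1)P+\frac{(3k+2)(6k+1)c}{w_{2k+1}},\label{eq_even}\\
w_{2k+1}&=(4k+3)R+\frac{(3k+4)(6k+5)c}{w_{2k+2}}.\label{eq_odd}
\end{align}
\end{lemma}

\begin{proof}
Substitute $z=-9c/(2PR)$ in
$$
w_{2k}:=\tfrac13P\,G\big(k+\tfrac23,k+\tfrac13,2k+\tfrac12\big),\qquad
w_{2k+1}:=\tfrac13R\,G\big(k+\tfrac43,k+\tfrac23,2k+\tfrac32\big).
$$
Then~\eqref{eq_even} and~\eqref{eq_odd} are instances
of~\eqref{eq_gauss}. For $z=\sin^23\theta$ with small $\theta>0$, the
classical evaluations~\cite[15.1.16, 15.1.18]{as} give
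$$
F\big(\tfrac23,\tfrac13,\tfrac12\big)=\frac{\cos\theta}{\cos3\theta},
\qquad
F\big(\tfrac43,\tfrac23,\tfrac32\big)=\frac{3\sin2\theta}{\sin6\theta}.
$$
So $y:=G(\frac23,\frac13,\frac12)$ equals
$\sin3\theta/\sin\theta=3-4\sin^2\theta$. Thus $y^2(3-y)=4z$ as power
series in $z$, which is the required equation for $w_0=Py/3$.
\end{proof}

\subsection{The six series}

{\bf Proof of Theorem~\ref{th3}. Series No.~1 and 2.} Substitute
$z=-9/t^2$ in
$$
x_{2k}:=\tfrac t3\,G\big(k+\tfrac13,k-\tfrac16,2k+\tfrac12\big),\qquad
x_{2k+1}:=\tfrac t3\,G\big(k+\tfrac56,k+\tfrac13,2k+\tfrac32\big).
$$
By~\eqref{eq_gauss}, $x_j=(2j+1)t+(3j+2)(3j+4)/x_{j+1}$. Separating the
even and odd terms of the binomial series gives
$$
\Big(1+\frac{3i}{t}\Big)^{1/3}
=F\big(\tfrac13,-\tfrac16,\tfrac12\big)
+\frac it\,F\big(\tfrac56,\tfrac13,\tfrac32\big),
$$
and $x_0$ is the ratio of the real part to the imaginary part. So
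$(x_0+i)^3$ is a real multiple of $t+3i$, that is,
$3(x_0^3-3x_0)=t(3x_0^2-1)$. This proves No.~1. For No.~2, use the
series $(-1)^{j+1}i\,x_j(it)$ instead of $x_j(t)$.

{\bf Series No.~3 and 4.} Apply Lemma~\ref{lem5} with $P=t$, $R=t^d$
and $c=3a/2$. Take $x_j:=2w_j$ for $j\equiv3\pmod4$, and $x_j:=w_j$
otherwise.

{\bf Series No.~5.} Take $P=3N$, $R=3N^2$ and $c=-2a^3$. In terms of
the entries of No.~5, the relations~\eqref{eq_even} and~\eqref{eq_odd}
both read
$$
w_j=ta_{2j+1}+\beta_{2j+1}+\beta_{2j+2}
-\frac{\beta_{2j+2}\beta_{2j+3}}{w_{j+1}}.
$$
Hence $x_{2j+1}:=(w_j-\beta_{2j+1})/t$ and $x_{2j}:=w_j/x_{2j+1}$
satisfy~\eqref{eq_tail}. Their degrees are positive. Substituting
$w_0=2ax_0/(x_0-t)$ in $w_0^3-3Nw_0^2+4a^3=0$ and clearing denominators
gives $4a^2t^2f(x_0)=0$.

{\bf Series No.~6.} Take $P=t+2$, $R=(t-2)(t+2)^2$ and $c=6$. With
$L_k:=(4k+1)(t-1)$, define for $k\ge0$
$$
Y_k:=\frac{w_{2k+1}+6(3k+2)}{t-1},\quad
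X_k:=6k+1+\frac{(4k+1)w_{2k+1}}{Y_k},\quad
Z_k:=\frac{L_kw_{2k}}{w_{2k}-6k-2}.
$$
These series have degrees $2$, $1$ and $1$, and they satisfy
\begin{align*}
X_k&=(4k+1)t+2k-6(4k+1)(3k+2)/Y_k,\\
Y_k&=(4k+3)(t^2+3t-1)-3(4k+5)(6k+5)/Z_{k+1},\\
Z_k&=(4k+1)t+2k+1-2(6k+1)(3k+1)/X_k.
\end{align*}
The first relation is immediate from the definitions. The second,
multiplied by $t-1$, is~\eqref{eq_odd}, because
$(t-1)(t^2+3t-1)=R+9$. For the third, rewrite~\eqref{eq_even} as
$$
w_{2k}-6k-2=L_k+\frac{(6k+1)(t-1)Y_k}{w_{2k+1}}
=\frac{L_kX_k}{X_k-6k-1},
$$
so that $Z_k=L_k+(6k+2)\big(1-(6k+1)/X_k\big)$.
Thus~\eqref{eq_tail} holds for $x_0:=1-Z_0$ and
$$
x_{3k+1}:=(-1)^kX_k,\qquad x_{3k+2}:=(-1)^{k+1}Y_k,\qquad
x_{3k+3}:=(-1)^kZ_{k+1}.
$$
Finally, substitute $w_0=2(x_0-1)/(x_0+t-2)$ in
$w_0^3-(t+2)w_0^2=4/(t-2)$. Clearing denominators gives
$4(t-1)^2\big(x_0^3+(t-2)(x_0^2-2x_0+2)\big)=0$. \eop

\end{document}
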